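\documentclass[a4paper,11pt,parskip=half-]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{itheorem}{Theorem \ref{thm:main}}

\newcommand\id{\mathrm{id}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Sc{\mathcal{S}}
\newcommand\LA{\mathcal{L}_A^\textsf{sp}}
\newcommand\Zor{\mathcal{Z}^\textsf{or}}
\newcommand\Zsp{\mathcal{Z}^\textsf{sp}}
\newcommand\Bor{\widehat{\textsf{Bord}}{}^\textsf{or}_3}
\newcommand\Bsp{\widehat{\textsf{Bord}}{}^\textsf{sp}_3}
\newcommand\val[1]{\langle #1\rangle}

\title{Spin Gauging of Three-Dimensional TFTs\\ by Erasing Edges}
\author{Claude}
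\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"one and Runkel showed that gauging a commutative $\Delta$-separable Frobenius algebra of line defects turns an oriented three-dimensional TFT into a spin TFT with line defects. We give a short, self-contained proof of their theorem. The gauging network is treated as an unframed graph, whose value does not change when an edge is contracted or when an edge bordering a disc is erased. Independence of the skeleton follows by cutting with hyperplanes, and functoriality by erasing the rungs of a ladder. No theorem on moves between cell decompositions is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

The first spin TFTs in three dimensions were obtained by refining Reshetikhin-Turaev theories, using skein modules in \cite{BM96} and surgery in \cite{Bel98}. In physics, the passage from an oriented theory to a spin theory is understood as the condensation of a fermionic line \cite{GK16,ALW19}.

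A general way to implement a condensation is to fill each bordism with a network of defects. This was developed for oriented TFTs in \cite{CRS19,CMRSS21} and for spin surfaces in \cite{NR20}. Gr\"one and Runkel \cite{GR24} carried it out for spin three-manifolds, with line defects along which the spin structure may be singular. The subject of this paper is their main result \cite[Thm.\,4.5.4]{GR24}, which in abbreviated form is

\begin{itheorem}
Let $\Cc$ be a ribbon category and $\Sc$ a symmetric monoidal category, both idempotent-complete. Let $\Zor:\Bor(\Cc)\to\Sc$ be a TFT respecting $\Cc$-skein relations, and let $A\in\Cc$ be a commutative $\Delta$-separable Frobenius algebra. Inserting $A$-coloured 1-skeleta and evaluating with $\Zor$ defines a symmetric monoidal functor
\[
\Zsp:\Bsp(\LA)\to\Sc\,.
\]
\end{itheorem}

Here $\LA$ is a category of equivariant $A$-modules, recalled in Section~\ref{sec:modules}. We make no assumption of linearity or semisimplicity.

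The proof in \cite{GR24} encodes the spin structure in a framing of a 1-skeleton by obstruction theory. It follows this framing through the moves of Kirillov's theorem on cell decompositions \cite[Thm.\,8.1]{Kir12}, which rests in turn on Alexander's theorem on stellar moves. The functor is built first without line defects and then with them. We shorten this in three ways.
\begin{enumerate}
\item \emph{Skeleta carry no framing.} In \cite{GR24} the framing of a defect line is corrected by inserting an involution. We apply this correction to every strand. Then each unframed graph has a value, and all later arguments can ignore the spin structure.
\item \emph{Hyperplane cuts replace the theorems of Kirillov and Alexander.} Only 1-skeleta matter, and all that a cut does to a 1-skeleton is to subdivide edges and add chords.
\item \emph{One lemma handles all choices.} The skeleton, the connections to the defects, and the gluing of bordisms are all dealt with by Lemma~\ref{lem:moves}, which consists of three one-line identities in $\Cc$.
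\end{enumerate}
In particular we avoid the general loop removal lemma of \cite{GR24}, which fails for knotted loops (Remark~\ref{rem:knots}). We also never use the braiding or twist of $\LA$, the locality of its objects, or the admissibility of colourings. The further results of \cite{GR24}, such as the $\LA$-skein relations and the spin refinement, are not treated here.

The construction itself is due to \cite{GR24}, and the definition of state spaces by idempotents is that of \cite{CRS19}. Cutting by hyperplanes is a classical device of piecewise linear topology. It is the basis of Siebenmann's account of the Reidemeister-Singer theorem \cite{Sie15}, the closest precedent for our Proposition~\ref{prop:cells}. For algebras with trivial twist, the evaluation of unframed graphs and its invariance under contraction are known from handlebody-knot theory \cite{IM13}. As background we use the graphical calculus of ribbon categories \cite{Tur10} and elementary piecewise linear topology \cite{RS72}.

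\medskip

Section~\ref{sec:geometry} compares cell decompositions and sets up the spin bordism category.

Section~\ref{sec:algebra} collects the identities we need for $A$ and its modules.

Section~\ref{sec:gauging} evaluates networks and proves the theorem.

\section{Spin Geometry}\label{sec:geometry}

Like \cite{GR24}, we pass freely between smooth and piecewise linear (PL) objects. Recall that a smooth manifold has a compatible PL structure, unique up to isotopy \cite{Whi40}.

\subsection{Cell Decompositions}

By a \emph{cell decomposition} $K$ of a compact polyhedron we mean a PLCW decomposition \cite{Kir12}. Thus each cell is the image of a PL map from a ball $B^n$ which is injective on the interior, and $\partial B^n$ has a cell decomposition whose open cells map homeomorphically onto open cells of $K$. We write $K^1$ for the 1-skeleton.

The \emph{barycentric subdivision} replaces each cell, in order of increasing dimension, by the image of the cone on $\partial B^n$. Its cells are embedded simplices, since the vertices of each are centres of cells of different dimensions. The second barycentric subdivision is therefore a triangulation (cf.\ \cite[Thm.\,6.3]{Kir12}).

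\begin{definition}
Let $G$ be a finite graph embedded in a 3-manifold and considered up to isotopy.
\begin{itemize}
\item A \emph{contraction} shrinks an edge with distinct end points to a vertex. That is, in a thin ball around the edge it replaces $G$ by the cone on the points where $G$ leaves the ball.
\item A \emph{face} is an embedded disc $D$ with $D\cap G=\partial D$. An \emph{erasure} removes an open edge lying on the boundary of a face.
\end{itemize}
\end{definition}

Subdividing an edge and adding an edge with a free end are both inverse contractions.

\begin{proposition}\label{prop:cells}
Let $K,K'$ be cell decompositions of a compact polyhedron $X$ in the interior of a 3-manifold. Let $S$ be a graph meeting $X$ only in common vertices of $K$ and $K'$. Then $K^1\cup S$ and $(K')^1\cup S$ are related by contractions and erasures of edges in $X$, and their inverses, all taking place in a small neighbourhood of $X$.
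\end{proposition}

\begin{proof}
We first show that barycentric subdivision is a sequence of such moves. Subdivide all edges, so that no edge is a loop. Coning off a cell of dimension $n=2,3$ adds one radius for each vertex of $\partial B^n$. The first radius has a free end. If the radius to $v$ is present and $vw$ is an edge of $\partial B^n$, then the cone on $vw$ is an embedded triangle, and so the radius to $w$ can be added by an inverse erasure. All radii are reached in this way, because the 1-skeleton of $\partial B^n$ is connected.

We may thus assume that $K$ and $K'$ are triangulations. Two PL triangulations have a common subdivision, so it suffices to treat a simplicial complex $K\subset\mathbb R^N$ and a linear subdivision $K'$ of it.

Cut a complex of convex cells by a hyperplane. The effect on the 1-skeleton is that some edges are subdivided and some 2-cells acquire a chord. Each chord borders a face, namely one half of its 2-cell. Hence a cut is a sequence of our moves.

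Now choose finitely many hyperplanes such that every simplex of $K$ and of $K'$ is an intersection of closed half-spaces bounded by them. Sort the points of $\mathbb R^N$ into classes according to whether they lie above, on or below each hyperplane. Every open simplex is a union of classes. Cutting by all the hyperplanes therefore turns both $K$ and $K'$ into the same complex, whose open cells are the classes contained in $|K|=|K'|$.
\end{proof}

\subsection{Spin Bordisms}

A ribbon graph is an oriented surface made of coupons and directed \emph{strands} (bands and annuli). Its \emph{core} has a vertex for each coupon and runs along the middle of each strand. Its \emph{front} is the side of the positive normal. Diagrams are read upwards, with the front facing the reader. We call a ribbon graph \emph{upright} if strands enter coupons only at the bottom and leave them only at the top. The core of an upright graph carries a continuous field of frames (normal, width, direction).

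A \emph{spin structure} is a double cover of the oriented frame bundle which is non-trivial on each fibre. So adding a full twist to a framed path changes the end point of its lift.

An object of $\textsf{Bord}^\textsf{sp}_3(\LA)$ is a closed oriented surface $\Sigma$ with
\begin{itemize}
\item a finite set $P$ of framed, directed, $\LA$-coloured punctures,
\item one framed marked point $p_i\notin P$ in each component,
\item a spin structure on $T\Sigma\oplus\mathbb R$ over $\Sigma\setminus P$, with a distinguished point above the frame at each $p_i$.
\end{itemize}
A morphism is a diffeomorphism class of bordisms $M$ with an $\LA$-coloured ribbon graph $E$ ending on the punctures and a spin structure $s$ on $M\setminus E$ extending those on the boundary, distinguished points included. A cover of a connected space has no non-trivial automorphism fixing a point, so spin structures glue in a unique way. In \cite{GR24} the colours must also satisfy an admissibility condition, which makes no difference below.

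The hats in $\Bor(\Cc)$ and $\Bsp(\LA)$ denote a possible anomaly extension, pulled back from undecorated oriented bordisms. We only ever change the graph inside a given bordism, so this extra datum is carried along unchanged and we omit it.

\begin{definition}
A \emph{lift} $\ell$ of an object assigns to each puncture one of the two points of the double cover above its frame, after the frame has been pushed slightly to the front.
\end{definition}

\section{Commutative Frobenius Algebras}\label{sec:algebra}

From now on we fix:
\begin{itemize}
\item[$\Cc$:] an idempotent-complete ribbon category, which we may take to be strict,
\item[$A$:] a Frobenius algebra $(A,\mu,\eta,\Delta,\epsilon)$ in $\Cc$ with $\mu c=\mu$ and $\mu\Delta=\id$.
\end{itemize}
Here $c=c_{A,A}$ is the braiding, and we write $\theta=\theta_A$ for the twist.

\subsection{Vertices and Edges}

Let $\mu_{k,l}:A^{\otimes k}\to A^{\otimes l}$ be the product of $k$ factors followed by the coproduct into $l$ factors, using $\eta$ if $k=0$ and $\epsilon$ if $l=0$. Put $\kappa_n=\mu_{n,0}$ and $e=\mu_{0,2}$. The Frobenius relation gives $\Delta=(\mu\otimes\id)(\id\otimes e)=(\id\otimes\mu)(e\otimes\id)$. Hence $e$ is the copairing of the non-degenerate pairing $\kappa_2$, and
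\begin{equation}\label{eq:bend}
(\mu_{k+1,l}\otimes\id)(\id^{\otimes k}\otimes e)=\mu_{k,l+1}\,.
\end{equation}
Together with associativity and $\mu e=\eta$, this yields
\begin{align}
(\kappa_{m+1}\otimes\kappa_{n+1})(\id^{\otimes m}\otimes e\otimes\id^{\otimes n})&=\kappa_{m+n}\,,\label{eq:contract}\\
\kappa_{n+2}(\id^{\otimes n}\otimes e)&=\kappa_n\,.\label{eq:erase}
\end{align}
The next lemma is a variant of \cite[Prop.\,3.2.1]{GR24}.

\begin{lemma}\label{lem:algebra}
The morphisms $\kappa_n$ and $e$ are invariant under braiding their legs. Moreover $\theta^2=\id$, and each $\mu_{k,l}$ is invariant under applying $\theta$ to all of its legs.
\end{lemma}

\begin{proof}
Braid invariance of $\kappa_n$ is commutativity. By naturality of the braiding,
\[
(\kappa_2c\otimes\id)(\id\otimes c^{-1}e)=(\id\otimes\kappa_2)(e\otimes\id)=\id\,.
\]
Since $\kappa_2c=\kappa_2$ and the copairing is unique, $c^{-1}e=e$.

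The twist of $A^{\otimes n}$ is $\theta^{\otimes n}$ composed with a braid, and the twist of the tensor unit is trivial. Naturality of the twist thus gives $\kappa_n\theta^{\otimes n}=\kappa_n$ and $(\theta\otimes\theta)e=e$. A twist can be moved from one leg of a pairing to the other, so $\kappa_2=\kappa_2(\id\otimes\theta^2)$ and hence $\theta^2=\id$. The claim for $\mu_{k,l}$ now follows from \eqref{eq:bend}.
\end{proof}

\subsection{Equivariant Modules}\label{sec:modules}

An object of $\LA$ is a left $A$-module $(U,\rho)$ with an involution $t$ such that $t\rho=\rho(\theta\otimes t)$, subject to a locality condition which we do not need. Morphisms commute with $\rho$ and $t$. The tensor product is $\otimes_A$, and the unit is $A$ with $t=\theta$. (In \cite{GR24} the Nakayama automorphism appears in place of $\theta$. The two agree, because rotating the pairing $\kappa_2$ turns it into $\kappa_2c^{\pm1}(\theta^{\pm1}\otimes\id)=\kappa_2(\theta\otimes\id)$.)

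Let $\rho_i$ be the action on the $i$-th factor of $U_1\otimes\dots\otimes U_k$, with $A$ passing in front of the earlier factors. The product $U_1\otimes_A\dots\otimes_AU_k$ is a retract of this object. Its projection $\pi$ and inclusion $\iota$ intertwine each $\rho_i$ with $\rho$, and $t^{\otimes k}$ with $t$. Indeed, for $k=2$ the idempotent $\iota\pi$ is the action of $e$ under the algebra $A\otimes A$. Multiplying $e$ by either copy of $A$, on either side, gives $\Delta$, and $e$ is fixed by $\theta\otimes\theta$. Larger $k$ follow by induction. For $k=0$ we put $\pi=\eta$ and $\iota=\epsilon$.

A coupon label $f$ in $\LA$ with $k$ inputs and $l$ outputs therefore gives a morphism $g=\iota f\pi$ in $\Cc$ with the following two properties.
\begin{itemize}
\item[(T)] $t^{\otimes l}\,g\,t^{\otimes k}=g$.
\item[(B)] The morphisms $g\rho_i$ for $1\le i\le k$ and $\rho_j(\id\otimes g)$ for $1\le j\le l$ all coincide.
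\end{itemize}
The dual $U^*$ carries the involution $t^*$ and the action for which $\mathrm{ev}_U:U^*\otimes U\to1$ satisfies (B). By the zigzag identities, $\mathrm{ev}_U$ and $\mathrm{coev}_U$ then both satisfy (T) and (B). Note that (T) also holds for the actions $\rho$, and for all $\mu_{k,l}$ by Lemma~\ref{lem:algebra}.

Following \cite[Sec.\,4.5]{GR24}, we turn an $\LA$-coloured ribbon graph $E$ into a $\Cc$-coloured one. If a $U$-strand meets a coupon in the wrong direction, replace its end by a $U^*$-strand, joined to it by a coupon $\mathrm{ev}_U$ or $\mathrm{coev}_U$. If a coupon has no legs, give it an $A$-coloured output ending in an identity coupon. Finally, replace each $\LA$-label $f$ by $\iota f\pi$. We keep the name $E$ for the result. It is upright, each of its components contains a strand, and its coupons satisfy (T) and (B). Nothing else about $E$ will be used.

\section{The Gauging Construction}\label{sec:gauging}

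In addition to $\Cc$ and $A$ we fix:
\begin{itemize}
\item[$\Sc$:] an idempotent-complete symmetric monoidal category,
\item[$\Zor$:] a symmetric monoidal functor $\Bor(\Cc)\to\Sc$ respecting $\Cc$-skein relations.
\end{itemize}
The last condition says that $\Zor$ does not change when the graph inside an embedded box is replaced by another one representing the same morphism of $\Cc$. For an object $\Sigma$ of $\Bsp(\LA)$, let $V(\Sigma)$ be the value of $\Zor$ on $\Sigma$ with its punctures and with an additional $A$-puncture at each marked point.

\subsection{Ribbon Graphs in a Spin Bordism}

Let $(M,E,s):\Sigma\to\Sigma'$ be a bordism, and let $\ell,\ell'$ be lifts of $\Sigma,\Sigma'$. Consider an upright ribbon graph $\Gamma$ obtained from $E$ by adding $A$-coloured strands and coupons satisfying (T), some of which may be inserted in strands of $E$. We require that the new strands meet $\partial M$ exactly in the framed marked points.

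Pushing the frames of $\Gamma$ slightly to the front maps its core into the frame bundle of $M\setminus E$. Pulling back $s$ gives a double cover of the core. At each boundary point it has a preferred element, supplied by the marked points and by $\ell,\ell'$. Choose a section which takes these preferred values and is continuous apart from finitely many jumps on strands. Insert $t$ at every jump, apply $\Zor$, and call the result
\[
\val\Gamma:V(\Sigma)\to V(\Sigma')\,.
\]

A \emph{progressive diagram} is one built from coupons by composition, tensor product and braidings, so that all strands run upwards without twisting.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item $\val\Gamma$ does not depend on the section.
\item $\val\Gamma$ does not change when a full twist is added to one of the new strands.
\item Let $\Gamma,\Gamma'$ agree outside a box, and let them be given inside it by progressive diagrams representing the same morphism. If the box meets $E$, assume that $E$ lies in the plane of the page and that nothing lies behind this plane. Then $\val\Gamma=\val{\Gamma'}$.
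\end{enumerate}
\end{lemma}

\begin{proof}
1) Two sections are related by changes of sheet along intervals of strands and around coupons. The first kind inserts $t^2=\id$. The second inserts $t$ on all legs of a coupon, which has no effect by (T).

2) The twist contributes $\theta^{\pm1}$, and it forces one more jump, which contributes $t=\theta$. Now use $\theta^2=\id$.

3) Inside the box both push-offs lie in a contractible subset of $M\setminus E$, namely the box or its open front half. Their frames deform canonically to the constant frame. One lift of the constant frame thus gives sections for both graphs which have no jumps in the box and agree on its boundary. Extend them in the same way outside and apply the skein relation.
\end{proof}

The spin structure will not appear in any further calculation.

\subsection{Networks}

\begin{definition}
A \emph{network} is a graph $G\subset M$ which meets $\partial M\cup E$ only in univalent vertices, called \emph{ends}. The ends on $\partial M$ are exactly the marked points. The other ends, called \emph{feet}, lie on strands of $E$, and their edges arrive perpendicularly from the front. All remaining vertices are \emph{inner}, and every edge has at least one inner vertex.
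\end{definition}

To \emph{thicken} a network, direct its edges so that they point away from the incoming marked points and towards all other ends. Near an inner vertex with $k$ incoming and $l$ outgoing edges, $G$ is a cone on $k+l$ points. Identify this cone with a standard one, preserving the orientation of $M$, and replace it by a coupon $\mu_{k,l}$. At each foot insert a coupon $\rho$ in the strand, and bend the edge to the left so that it enters the first input. Widen the edges to $A$-coloured strands with arbitrary framing. Together with $E$ this gives a ribbon graph $\Gamma$, and we set $\val G=\val\Gamma$.

\begin{lemma}\label{lem:thicken}
$\val G$ does not depend on the thickening.
\end{lemma}

\begin{proof}
By \eqref{eq:bend} and Lemma~\ref{lem:local}\,(3), we can replace each $\mu_{k,l}$ by $\kappa_{k+l}$ and one coupon $e$ for each outgoing edge. Slide these coupons to the middle of their edges. In the resulting \emph{normal form} every inner vertex carries some $\kappa_n$, and every edge not starting on $\partial M$ carries one $e$. The chosen directions are no longer visible.

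Two identifications of a cone on $n$ points with the standard one differ by an orientation-preserving homeomorphism of the sphere which permutes the $n$ points. Up to isotopy, every such homeomorphism comes from a braid. So any two normal forms differ, up to isotopy, by braids on the legs of the $\kappa_n$ and $e$, and by twists of the new strands. Neither changes the value, by Lemmas~\ref{lem:algebra} and~\ref{lem:local}.
\end{proof}

\begin{lemma}\label{lem:moves}
The following operations do not change $\val G$.
\begin{enumerate}
\item Contracting an edge between two distinct inner vertices.
\item Erasing an edge on the boundary of a face which is disjoint from $E$.
\item Erasing one of the two edges $\partial\gamma\times[0,1]$ together with its foot, in the following situation: $\gamma$ is an embedded arc in the core of $E$ joining two feet, $D=\gamma\times[0,1]$ is a rectangle swept out by pushing $\gamma$ to the front, and $D\cap G$ consists of these two edges and the path $\gamma\times\{1\}$, while $D\cap E=\gamma$.
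\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thicken} we may choose thickenings as we please, and then apply Lemma~\ref{lem:local}\,(3).

1) In a thin ball around the edge, $G$ is a planar tree with two vertices. Choose the normal form in this plane and apply \eqref{eq:contract}.

2) By 1) we can contract the rest of the boundary of the face, both in $G$ and in the network with the edge erased. The edge is now a loop bounding a face. Shrink it along the face into a small ball around its vertex. There the graph is a planar star with one petal, and \eqref{eq:erase} removes the petal.

3) Contract $\gamma\times\{1\}$ to a vertex, again in both networks. Slide the foot which is to be erased along $\gamma$, keeping its edge in $D$. Along a strand this is an isotopy. When the foot crosses a coupon, its edge remains an unknotted arc in the front half of a box around that coupon. The thickenings before and after can thus be taken to be two of the morphisms in (B), and these are equal.

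The two feet are now neighbours on one strand. By an inverse contraction, let their edges meet in a trivalent vertex close to this strand. Tilting the small triangle so formed into the page gives the diagram
\[
\rho(\id\otimes\rho)(\Delta\otimes\id)=\rho(\mu\Delta\otimes\id)=\rho\,,
\]
which is a single foot.
\end{proof}

\begin{remark}\label{rem:knots}
The embedded disc in part 2) is essential. Let $A=\mathbb C[S_3]$ in the Drinfeld centre of $S_3$-graded vector spaces, with $c(g\otimes h)=ghg^{-1}\otimes g$ and $\Delta(g)=\frac16\sum_h gh^{-1}\otimes h$. This algebra is commutative and $\Delta$-separable, and $\theta=\id$. An $A$-coloured unknot has value $6$. A trefoil has value $\mathrm{tr}(c^3)=12$, the number of pairs with $ghg=hgh$ (see also \cite{IM13}). Place an identity coupon on each knot. Deleting the knotted or unknotted strand then leaves the same graph, so \cite[Lem.\,4.3.2]{GR24} cannot hold in the generality stated there. That paper applies it to boundaries of 2-cells, where there is a disc.
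\end{remark}

\subsection{Skeleta and Gluing}

Let $X\subset M$ be the complement of an open collar of $\partial M$, in which $E$ is a product, and of a thin open neighbourhood of $E$. It is unique up to isotopy. A \emph{spoke} is a straight segment ending on $\partial X$ which either crosses the collar from a marked point, or leaves a strand of $E$ outside the collar perpendicularly to the front.

\begin{definition}
A \emph{skeleton} of $(M,E)$ is a network $K^1\cup S$. Here $S$ consists of the spokes at all marked points and of finitely many spokes on $E$, at least one on each component. Further, $K$ is a cell decomposition of $X$ having the points of $S\cap X$ among its vertices.
\end{definition}

\begin{proposition}\label{prop:independent}
All skeleta of $(M,E)$ have the same value. We denote it by $W_{\ell',\ell}(M)$.
\end{proposition}

\begin{proof}
For fixed $S$ this follows from Proposition~\ref{prop:cells} and Lemma~\ref{lem:moves}\,(1,\,2).

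Two choices of $S$ can both be compared with their union. It is therefore enough to remove a spoke from a component of $E$ which carries another one. Join its foot to another foot by an embedded arc $\gamma$ in the core, with no feet in between. Choose $K$ so that the push-off of $\gamma$ to $\partial X$ lies in $K^1$, and apply Lemma~\ref{lem:moves}\,(3).
\end{proof}

\begin{proposition}\label{prop:glue}
For bordisms $M_1:\Sigma\to\Sigma'$ and $M_2:\Sigma'\to\Sigma''$ and lifts $\ell,\ell',\ell''$ we have
\[
W_{\ell'',\ell'}(M_2)\circ W_{\ell',\ell}(M_1)=W_{\ell'',\ell}(M_2\circ M_1)\,.
\]
\end{proposition}

\begin{proof}
For the glued bordism we can take $X=X_1\cup(F\times I)\cup X_2$, where $F$ is $\Sigma'$ with discs around the punctures removed. Choose skeleta $G_1,G_2$ from triangulations $K_1,K_2$ which restrict to the same triangulation $T$ of $F$. The sections used to evaluate them agree on $\Sigma'$, so the left hand side equals $\val{G_1\cup G_2}$.

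The cell decomposition $K_1\cup(T\times I)\cup K_2$ of $X$, together with the spokes not ending on $\Sigma'$, gives a skeleton of $M_2\circ M_1$. It is the union of $G_1\cup G_2$ with the rungs $v\times I$ over the vertices $v$ of $T$. The rungs over the marked points already belong to $G_1\cup G_2$, and every component of $F$ contains a marked point. If the rung over $v$ is present and $vw$ is an edge of $T$, then adding the rung over $w$ creates the face $vw\times I$. By Lemma~\ref{lem:moves}\,(2), all missing rungs can thus be added one at a time without changing the value.
\end{proof}

\subsection{The Spin TFT}

For two lifts $\ell,m$ of $\Sigma$ put $p_{m,\ell}=W_{m,\ell}(\id_\Sigma)$. By Proposition~\ref{prop:glue},
\begin{equation}\label{eq:p}
p_{n,m}\,p_{m,\ell}=p_{n,\ell}\,,\qquad p_{m',\ell'}\,W_{\ell',\ell}(M)\,p_{\ell,m}=W_{m',m}(M)\,.
\end{equation}

\begin{theorem}\label{thm:main}
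Let $\Cc$, $A$, $\Sc$ and $\Zor$ be as above. For every object $\Sigma$, the diagram formed by the maps $p_{m,\ell}:V(\Sigma)\to V(\Sigma)$ has a limit $\Zsp(\Sigma)$. Write $\iota_\ell$ for its structure maps and $\pi_\ell:V(\Sigma)\to\Zsp(\Sigma)$ for the map induced by the cone $(p_{m,\ell})_m$. Then
\[
\Zsp(M,E,s)=\pi_{\ell'}\circ W_{\ell',\ell}(M)\circ\iota_\ell
\]
is independent of all choices and defines a symmetric monoidal functor $\Zsp:\Bsp(\LA)\to\Sc$. These are the assignments of \cite[Thm.\,4.5.4]{GR24}.
\end{theorem}

\begin{proof}
Fix a lift $o$ and split the idempotent $p_{o,o}=\iota_o\pi_o$. Put $\iota_\ell=p_{\ell,o}\iota_o$ and $\pi_\ell=\pi_op_{o,\ell}$. Then \eqref{eq:p} gives
\[
\pi_\ell\iota_\ell=\id\,,\qquad \iota_m\pi_\ell=p_{m,\ell}\,.
\]
Thus $(\iota_\ell)$ is a cone, and any cone $(g_\ell)$ factors through it by the unique map $\pi_og_o$. So it is a limit.

By Proposition~\ref{prop:independent} and \eqref{eq:p}, $\Zsp(M,E,s)$ depends neither on the skeleton nor on the lifts. An identity is sent to $\pi_\ell p_{\ell,\ell}\iota_\ell=\id$. In a composite, the middle factor $\iota_{\ell'}\pi_{\ell'}=p_{\ell',\ell'}$ is absorbed by \eqref{eq:p}, and Proposition~\ref{prop:glue} gives functoriality.

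A disjoint union of skeleta is a skeleton. The isomorphisms $V(\Sigma_1)\otimes V(\Sigma_2)\cong V(\Sigma_1\sqcup\Sigma_2)$ provided by $\Zor$ therefore intertwine $W(M_1)\otimes W(M_2)$ with $W(M_1\sqcup M_2)$. In particular they intertwine the maps $p$, and so restrict to natural isomorphisms for $\Zsp$. Also $\Zsp(\emptyset)=\Zor(\emptyset)$. The associators, unitors and symmetries of the bordism category are cylinders with one boundary reparametrised. On these, $W$ is the value of $\Zor$ on the corresponding structure morphism, composed with $p$. The coherence diagrams for $\Zsp$ are thus restrictions of those for $\Zor$, and commute.

It remains to compare with \cite{GR24}. There one thickens $K^1$ and the spokes at the marked points to a ribbon graph $G_s$ whose framing represents $s$. One connects $G_s$ to $E$ by an action on each component away from the boundary, and by an action at each puncture. The framed connections at the punctures are called $C_P$ and $C_{P'}$. In view of Remark~\ref{rem:knots}, we understand connections to cross the neighbourhood of $E$ without knotting, so that up to isotopy they are spokes. At this stage one has a thickened skeleton. Finally, $t$ is inserted along a cocycle which compares the ribbon framing with $s$ on the push-off and vanishes on $G_s$ and the connections.

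The condition on the framing of $G_s$ says that our double cover has a continuous section over $G_s$ with the preferred values at the marked points. Continue this section along the connections. At the punctures it defines lifts $\ell,\ell'$ which depend only on $C_P,C_{P'}$. Every lift arises in this way, as the framings of the connections are arbitrary. The cocycle is the set of jumps of an extension of the section over $E$. Hence the graph $G_s(E,C_P,C_{P'})$ of \cite{GR24} satisfies
\[
\Zor\big(M;G_s(E,C_P,C_{P'})\big)=W_{\ell',\ell}(M)\,.
\]
In particular their maps $p_{C_P',C_P}$ are our $p_{m,\ell}$. The first paragraph of the proof applies equally when lifts are listed with repetitions, so the two limits, and hence the two sets of assignments, agree.
\end{proof}

\begin{thebibliography}{CMRSS21}
\bibitem[ALW19]{ALW19} D.~Aasen, E.~Lake and K.~Walker, \emph{Fermion condensation and super pivotal categories}, arXiv:1709.01941.
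\bibitem[Bel98]{Bel98} A.~Beliakova, \emph{Spin topological quantum field theories}, arXiv:q-alg/9608014.
\bibitem[BM96]{BM96} C.~Blanchet and G.~Masbaum, \emph{Topological quantum field theories for surfaces with spin structure}, Duke Math.\ J.\ 82 (1996), 229--267.
\bibitem[CMRSS21]{CMRSS21} N.~Carqueville, V.~Mulevi\v{c}ius, I.~Runkel, G.~Schaumann and D.~Scherl, \emph{Reshetikhin-Turaev TQFTs close under generalised orbifolds}, arXiv:2109.04754.
\bibitem[CRS19]{CRS19} N.~Carqueville, I.~Runkel and G.~Schaumann, \emph{Orbifolds of $n$-dimensional defect TQFTs}, arXiv:1705.06085.
\bibitem[GK16]{GK16} D.~Gaiotto and A.~Kapustin, \emph{Spin TQFTs and fermionic phases of matter}, arXiv:1505.05856.
\bibitem[GR24]{GR24} J.~Gr\"one and I.~Runkel, \emph{Three-dimensional spin TFTs from gauging line defects}, arXiv:2406.17336.
\bibitem[IM13]{IM13} A.~Ishii and A.~Masuoka, \emph{Handlebody-knot invariants derived from unimodular Hopf algebras}, arXiv:1307.5632.
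\bibitem[Kir12]{Kir12} A.~Kirillov, Jr., \emph{On piecewise linear cell decompositions}, Algebr.\ Geom.\ Topol.\ 12 (2012), 95--108, arXiv:1009.4227.
\bibitem[NR20]{NR20} S.~Novak and I.~Runkel, \emph{Spin from defects in two-dimensional quantum field theory}, arXiv:1506.07547.
\bibitem[RS72]{RS72} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.
\bibitem[Sie15]{Sie15} L.~C.~Siebenmann, \emph{Les bissections expliquent le th\'eor\`eme de Reidemeister-Singer: Un retour aux sources}, Ann.\ Fac.\ Sci.\ Toulouse Math.\ 24 (2015), 1025--1056.
\bibitem[Tur10]{Tur10} V.~G.~Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds}, 2nd ed., de Gruyter, 2010.
\bibitem[Whi40]{Whi40} J.~H.~C.~Whitehead, \emph{On $C^1$-complexes}, Ann.\ of Math.\ 41 (1940), 809--824.
\end{thebibliography}

\end{document}
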